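\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Combinatorial Calabi Flow Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ge's theorem: the combinatorial Calabi flow on a closed triangulated surface exists for all time, and it converges, at an exponential rate, exactly when Thurston's inequalities hold. Long time existence follows from the energy identity alone. For convergence, one summation by parts shows that the combinatorial Ricci potential is within a bounded distance of a piecewise linear function whose slopes are the slacks in Thurston's inequalities. Thurston's existence theorem and the convergence theorem of Chow and Luo are obtained on the way and are not assumed.
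\end{abstract}

\section{Introduction}
On a smooth closed surface, a metric of constant curvature can be reached by the normalized Ricci flow (\cite{Ha}, \cite{Ch}) or by the Calabi flow (\cite{Ca}, \cite{Chr}). On a triangulated surface, Thurston's circle packing metrics play the role of a conformal class, and a finite list of inequalities decides whether one of them has constant curvature (\cite{Th}, Section 13.7). Chow and Luo \cite{CL} showed that a combinatorial Ricci flow converges precisely under these inequalities. Ge \cite{Ge} then defined the combinatorial Calabi flow, and proved that it always exists for all time and obeys the same criterion.

Ge derives long time existence from a uniform bound on the discrete Laplacian, proved by plane geometry. To get convergence he starts from a constant curvature metric and uses strict convexity to show that the Ricci potential is proper. The links with Thurston's inequalities and with the Ricci flow are quoted from \cite{Th} and \cite{CL}. The shortest later treatment known to us is that of Wu and Xu (\cite{WX}, Section 3.1), which handles all powers of the Laplacian at once. It also assumes that the limit metric exists, and it refers to Thurston's argument for the inequalities.

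We prove the whole theorem from the cosine law and elementary calculus. There are two simplifications.
\begin{itemize}
\item A gradient flow of a nonnegative function cannot reach infinity in finite time. This standard fact replaces the bound on the Laplacian.
\item Sorting the radii and summing by parts gives the Ricci potential up to a bounded error (Proposition \ref{potential}). Its properness is then read off from Thurston's inequalities, before any constant curvature metric is known to exist. This one estimate replaces the convexity argument, the continuity method behind Thurston's theorem, and the separate analysis of the Ricci flow.
\end{itemize}

The remaining ingredients are known, and we include their proofs. The angle count and the limiting angles behind Lemma \ref{count} are Thurston's (see also \cite{CL}, Section 4). The potential is due to Colin de Verdi\`ere \cite{CdV} and to Chow and Luo. Its use as a Lyapunov function, followed by the decay of the Calabi energy, is taken from \cite{Ge} and \cite{WX}. The idea of deducing existence from the growth of a potential goes back to \cite{CdV}. For circle patterns, Bobenko and Springborn \cite{BS} obtain such growth from an auxiliary angle system, which they construct by the feasible flow theorem. Our summation by parts needs no auxiliary object. It is the device that underlies the Lov\'asz extension of a set function \cite{Lo}.

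\subsection{Circle packing metrics}
Let $X$ be a closed connected surface with a triangulation $T=(V,E,F)$, where $V=\{1,\dots,N\}$, and fix a weight $\Phi:E\to[0,\pi/2]$. A circle packing metric is a vector $r\in\R^N_{>0}$. It gives the edge $\{i,j\}$ the length
$$l_{ij}=\sqrt{r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij}}.$$
These lengths make every face a Euclidean triangle (Lemma \ref{triangle}). We work in the coordinates $u_i=\ln r_i$, which range over all of $\R^N$. We write $\one=(1,\dots,1)^T$, and use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm.

\subsection{Curvature and Thurston's inequalities}
If $\theta_i^\sigma$ denotes the angle of the face $\sigma$ at its vertex $i$, the curvature at $i$ is
$$K_i=2\pi-\sum_{\sigma\ni i}\theta_i^\sigma.$$
Since $3|F|=2|E|$, we have $\sum_iK_i=2\pi N-\pi|F|=2\pi\chi(X)$. Put
$$k_{av}=2\pi\chi(X)/N,\qquad K_{av}=k_{av}\one,\qquad \kappa=K-K_{av}.$$
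Then $\kappa\perp\one$, and a metric has constant curvature exactly when $\kappa=0$.

For $I\subset V$, let $F_I$ be the subcomplex formed by the simplices with all their vertices in $I$. Let $Lk(I)$ be the set of pairs $(e,v)$ such that the edge $e$ and the vertex $v$ span a face whose only vertex in $I$ is $v$. Define the \emph{slack} of $I$ by
\begin{equation}\label{slack}
\delta_I=k_{av}|I|+\sum_{(e,v)\in Lk(I)}\big(\pi-\Phi(e)\big)-2\pi\chi(F_I).
\end{equation}
Thurston's inequalities say that $\delta_I>0$ for every nonempty proper subset $I$ of $V$.

\section{The Combinatorial Calabi Flow}
\subsection{Definition of the flow}
Let $L=(\partial K_i/\partial u_j)$ be the Jacobian matrix of the curvature. The discrete Laplacian is $\Delta=-L^T$.

\begin{definition}[\cite{Ge}, \cite{CL}]
The combinatorial Calabi flow is $\dot r_i=r_i\,\Delta K_i$, that is, $\dot u=-L^TK$. The normalized combinatorial Ricci flow is $\dot u=K_{av}-K$. The combinatorial Calabi energy is $\mathcal C=\|\kappa\|^2$.
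\end{definition}

Both vector fields are smooth on $\R^N$, so each initial value determines a unique maximal solution. A solution is said to converge if $r(t)$ has a limit in $\R^N_{>0}$ as $t\to+\infty$.

\subsection{The main theorem}
The following is Theorem 2.5 of \cite{Ge}. (Our numbering of results from \cite{Ge} follows the 2012 arXiv version.)

\begin{theorem}\label{main}
Let $(X,T,\Phi)$ be as above and let $r(0)\in\R^N_{>0}$ be arbitrary. The combinatorial Calabi flow starting at $r(0)$ is defined on $[0,+\infty)$, and these conditions are equivalent:
\begin{description}
\item[(1)] The combinatorial Calabi flow converges.
\item[(2)] The normalized combinatorial Ricci flow converges.
\item[(3)] Some circle packing metric has constant curvature.
\item[(4)] For every $I$ with $\emptyset\ne I\subsetneq V$,
$$2\pi\chi(X)\frac{|I|}{|V|}>-\sum_{(e,v)\in Lk(I)}\big(\pi-\Phi(e)\big)+2\pi\chi(F_I).$$
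\end{description}
When they hold, both flows converge exponentially fast to the unique constant curvature metric $r_{av}$ whose product of radii equals that of $r(0)$.
\end{theorem}

Long time existence is proved in Section \ref{existence}, and the rest in Section \ref{convergence}.

\section{Long Time Existence}\label{existence}
\subsection{The discrete Laplacian}
All the geometry we need concerns a single triangle. The next lemma is a direct calculation with the cosine law, carried out in Appendix \ref{appendix}.

\begin{lemma}\label{triangle}
Let $\{i,j,k\}$ be a face and let $r\in\R^N_{>0}$.
\begin{description}
\item[(a)] The lengths $l_{ij},l_{jk},l_{ki}$ form a nondegenerate triangle, and its angle at $i$ satisfies $0<\theta_i<\pi-\Phi_{jk}$.
\item[(b)] There is a constant $M_0$, independent of $r$, such that for $0<\varepsilon\le1$,
\begin{align*}
\theta_i&\le M_0\sqrt\varepsilon&&\text{if }\max(r_j,r_k)\le\varepsilon r_i,\\
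\pi-\Phi_{jk}-\theta_i&\le M_0\sqrt\varepsilon&&\text{if }r_i\le\varepsilon\min(r_j,r_k).
\end{align*}
\item[(c)] The numbers $w_{ij}=\partial\theta_i/\partial u_j$, $i\ne j$, satisfy $w_{ij}=w_{ji}\ge0$. At most one of $w_{ij},w_{jk},w_{ki}$ is zero.
\end{description}
\end{lemma}

\begin{proposition}\label{laplacian}
The matrix $L$ is symmetric, satisfies $L\one=0$, and is positive definite on $\one^\perp$.
\end{proposition}
\begin{proof}
Angles are invariant under scaling, so $\partial\theta_i/\partial u_i=-w_{ij}-w_{ik}$ in each face. Hence $L\one=0$, and by Lemma \ref{triangle}(c), $L$ is symmetric with
$$\langle Lv,v\rangle=\sum_{\sigma\in F}\ \sum_{\{i,j\}\subset\sigma}w^\sigma_{ij}(v_i-v_j)^2\ge0.$$
Every face has at least two positive coefficients. So equality forces $v$ to be constant on each face, and therefore on $V$.
\end{proof}

In particular $L^TK=L\kappa$, and the two flows take the common form
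\begin{equation}\label{flow}
\dot u=-L^m\kappa,\qquad m=1\ \text{(Calabi)},\quad m=0\ \text{(Ricci)}.
\end{equation}
In both cases $\dot u\perp\one$, so $\sum_iu_i$ is constant in time.

\subsection{Long time existence of the flows}
\begin{theorem}\label{long}
Every solution of \eqref{flow} extends to $[0,+\infty)$.
\end{theorem}
\begin{proof}
It suffices to bound $u$ on bounded time intervals. For $m=0$, the velocity $-\kappa$ is bounded because angles are. For $m=1$, we have $\dot{\mathcal C}=2\langle\kappa,L\dot u\rangle=-2\|\dot u\|^2$. Since $\mathcal C\ge0$, the Cauchy--Schwarz inequality gives
\[
\|u(t)-u(0)\|^2\le t\int_0^t\|\dot u\|^2\,ds\le\frac t2\,\mathcal C(0).\qedhere
\]
\end{proof}

\section{Convergence to Constant Curvature}\label{convergence}
\subsection{The curvature of a set of vertices}
\begin{lemma}\label{count}
For $\emptyset\ne I\subsetneq V$, define $R_I(u)$ by
\begin{equation}\label{remainder}
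\sum_{i\in I}\kappa_i(u)=R_I(u)-\delta_I.
\end{equation}
Then $R_I(u)>0$. If $u_j-u_i\ge g\ge0$ for all $i\in I$ and $j\notin I$, then $R_I(u)\le Me^{-g/2}$, where $M$ depends only on $(T,\Phi)$.
\end{lemma}
\begin{proof}
Let $A_p$ be the set of faces with exactly $p$ vertices in $I$. Each edge lies in two faces, so $F_I$ has $(|A_2|+3|A_3|)/2$ edges and $|A_3|$ faces. Thus
$$2\pi\chi(F_I)=2\pi|I|-\pi|A_2|-\pi|A_3|.$$
A face $\sigma\in A_1\cup A_2$ has one vertex that is separated from the other two by $I$. Let $\theta^\sigma$ be the angle at that vertex and $e_\sigma$ the opposite edge. The angles of $\sigma$ at vertices of $I$ add up to $\theta^\sigma$, $\pi-\theta^\sigma$ or $\pi$, according as $\sigma$ lies in $A_1$, $A_2$ or $A_3$. Therefore
$$\sum_{i\in I}K_i=2\pi\chi(F_I)-\sum_{\sigma\in A_1}\theta^\sigma+\sum_{\sigma\in A_2}\theta^\sigma.$$
The pairs in $Lk(I)$ correspond to the faces in $A_1$, so comparison with \eqref{slack} gives
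$$R_I=\sum_{\sigma\in A_1}\big(\pi-\Phi(e_\sigma)-\theta^\sigma\big)+\sum_{\sigma\in A_2}\theta^\sigma.$$
There is at least one term because $X$ is connected, and every term is positive by Lemma \ref{triangle}(a). The upper bound is Lemma \ref{triangle}(b) with $\varepsilon=e^{-g}$.
\end{proof}

\subsection{The Ricci potential is almost piecewise linear}
Define the combinatorial Ricci potential by
$$f(u)=\int_0^1\langle\kappa(su),u\rangle\,ds.$$
Since $L$ is symmetric, $\nabla f(u)=\int_0^1\frac{d}{ds}\big(s\,\kappa(su)\big)\,ds=\kappa(u)$.

\begin{proposition}\label{potential}
Given $u\in\R^N$, number the vertices so that $u_1\le\dots\le u_N$, and put $I_n=\{1,\dots,n\}$ and $g_n=u_{n+1}-u_n$. Then
\begin{equation}\label{key}
0\le\sum_{n=1}^{N-1}\delta_{I_n}g_n-f(u)\le2MN.
\end{equation}
\end{proposition}
\begin{proof}
Summation by parts, together with $\kappa\perp\one$ and \eqref{remainder}, gives
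$$\langle\kappa(su),u\rangle=-\sum_{n=1}^{N-1}g_n\sum_{i\in I_n}\kappa_i(su)=\sum_{n=1}^{N-1}g_n\big(\delta_{I_n}-R_{I_n}(su)\big).$$
At the point $su$, the gap between $I_n$ and its complement is $sg_n$. By Lemma \ref{count},
$$0\le\int_0^1g_nR_{I_n}(su)\,ds\le M\int_0^1g_ne^{-sg_n/2}\,ds\le2M.$$
Integrating the first display over $s\in[0,1]$ now gives \eqref{key}.
\end{proof}

\subsection{Convergence of the flows}
\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{long}, a solution $u(t)$ of \eqref{flow} is defined for all $t\ge0$. We treat $m=0$ and $m=1$ together.

\emph{Each of (1) and (2) implies (3).} If $u(t)\to u_\infty$, then $u(t+1)-u(t)$ tends both to $0$ and to the value of $-L^m\kappa$ at $u_\infty$. Since $\kappa\perp\one$, Proposition \ref{laplacian} gives $\kappa(u_\infty)=0$.

\emph{(3) implies (4).} If $\kappa(u)=0$, then $\delta_I=R_I(u)>0$ by Lemma \ref{count}.

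\emph{(4) implies (1) and (2).} Let $\delta>0$ be the least slack of a nonempty proper subset of $V$. By \eqref{key},
$$f(u)\ge\delta\,\big(\max_iu_i-\min_iu_i\big)-2MN.$$
Along the flow, $\sum_iu_i$ is constant and $\dot f=-\langle\kappa,L^m\kappa\rangle\le0$. Hence $u(t)$ stays in a compact set. On that set the eigenvalues of $L$ on $\one^\perp$ lie in a fixed interval $[\lambda,\Lambda]\subset(0,+\infty)$. With $\mu=\lambda^{m+1}$, we get
$$\dot{\mathcal C}=-2\langle\kappa,L^{m+1}\kappa\rangle\le-2\mu\,\mathcal C,\qquad\text{so}\qquad\|\dot u\|\le\Lambda^m\|\kappa\|\le\Lambda^m\sqrt{\mathcal C(0)}\,e^{-\mu t}.$$
Thus $u(t)$, and with it $r(t)$, converges exponentially fast. The limit has $\kappa=0$, and its product of radii is that of $r(0)$.

Finally, the limit is the only metric with these two properties. Indeed, if $\kappa(u)=\kappa(u+v)$ with $v\perp\one$, then $\int_0^1\langle L(u+sv)v,v\rangle\,ds=0$, so $v=0$.
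\end{proof}

The same proof covers prescribed curvatures (compare Theorem 4.4 of \cite{Ge}).

\begin{theorem}
Let $\overline K\in\R^N$ satisfy $\sum_i\overline K_i=2\pi\chi(X)$. The flows $\dot u=L(\overline K-K)$ and $\dot u=\overline K-K$ exist for all $t\ge0$, from any initial value. The convergence of either flow is equivalent to the existence of a circle packing metric with curvature $\overline K$, and also to the inequalities
$$\sum_{i\in I}\overline K_i>-\sum_{(e,v)\in Lk(I)}\big(\pi-\Phi(e)\big)+2\pi\chi(F_I),\qquad\emptyset\ne I\subsetneq V.$$
In that case both flows converge exponentially fast to such a metric.
\end{theorem}
\begin{proof}
Put $\kappa=K-\overline K$, and replace $k_{av}|I|$ by $\sum_{i\in I}\overline K_i$ in \eqref{slack}. Then $\kappa\perp\one$ and the flows have the form \eqref{flow}. Everything from \eqref{flow} on applies unchanged.
\end{proof}

\begin{remark}
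The condition on $\sum_i\overline K_i$ cannot be dropped. Adding a multiple of $\one$ to $\overline K$ leaves the first flow unchanged, while every curvature vector has sum $2\pi\chi(X)$.
\end{remark}

\appendix
\section{One triangle: the proof of Lemma \ref{triangle}}\label{appendix}
Write $x,y,z$ for $r_i,r_j,r_k$, and $a,b,c\in[0,1]$ for $\cos\Phi_{jk},\cos\Phi_{ik},\cos\Phi_{ij}$. Put
$$p=\tfrac12\big(l_{ij}^2+l_{ik}^2-l_{jk}^2\big)=x^2+cxy+bxz-ayz.$$

(a) Since $l_{ij}>y$ and $l_{ik}>z$, we have $p>-ayz\ge-a\,l_{ij}l_{ik}$. As $a\le1$, this gives $l_{jk}<l_{ij}+l_{ik}$, and the other two triangle inequalities follow by symmetry. It also gives
$$\cos\theta_i=\frac{p}{l_{ij}l_{ik}}>-a=\cos(\pi-\Phi_{jk}).$$

(b) Let $D=\sqrt{(1+2c\alpha+\alpha^2)(1+2b\beta+\beta^2)}$. Dividing $p$ and $l_{ij}l_{ik}$ by $x^2$, or by $yz$, we get
\begin{align*}
\cos\theta_i&=(1+c\alpha+b\beta-a\alpha\beta)/D&&\text{for }(\alpha,\beta)=(y/x,\,z/x),\\
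\cos\theta_i&=(\alpha\beta+c\beta+b\alpha-a)/D&&\text{for }(\alpha,\beta)=(x/y,\,x/z).
\end{align*}
Both right sides are smooth in $(\alpha,\beta)\in[0,1]^2$, and their values at the origin are $1$ and $-a$. So in the two cases of (b) we have $\cos\theta_i=1+O(\varepsilon)$ and $\cos\theta_i=-a+O(\varepsilon)$ respectively. The bounds follow because $\arccos$ is H\"older continuous on $[-1,1]$ with exponent $1/2$.

(c) Let $S=l_{ij}l_{ik}\sin\theta_i$, which is twice the area of the triangle. Applying $\partial/\partial u_j=y\,\partial/\partial y$ to $l_{ij}l_{ik}\cos\theta_i=p$ and expanding, we find
\begin{equation}\label{derivative}
\begin{aligned}
S\,l_{ij}^2\,w_{ij}&=p\,(y^2+cxy)-l_{ij}^2\,(cxy-ayz)\\
&=xy\big[(1-c^2)xy+(a+bc)xz+(b+ac)yz\big].
\end{aligned}
\end{equation}
The last expression is nonnegative, and it is unchanged when $(x,a)$ and $(y,b)$ are exchanged. Hence $w_{ij}=w_{ji}\ge0$. It vanishes only if $c=1$ and $a=b=0$. In that case the edges $\{j,k\}$ and $\{i,k\}$ have nonzero weight, so the same formula gives $w_{jk}>0$ and $w_{ki}>0$. \qed

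\begin{remark}
Formula \eqref{derivative} and its equality case are known; see \cite{Xu}, Section 2.2. The equality case does occur. For this reason Proposition \ref{laplacian} uses two positive coefficients in each face, and not the strict positivity on every edge stated in Proposition 3.1 of \cite{Ge}.
\end{remark}

\end{document}
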